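\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sG}[1]{{}_s\Gamma_{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mult}{\mathfrak{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Auslander-Reiten Components by Counting Ends]{Auslander-Reiten Components of Brauer Graph Algebras by Counting Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

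\begin{abstract}
We give a short proof of Duffield's theorem that the exceptional tubes of a representation-infinite Brauer graph algebra correspond to the double-stepped Green walks of its graph, with ranks equal to lengths. The proof compares the ranks of the arrows on the three terms of an almost split sequence. It uses no hooks or cohooks and constructs no almost split sequence. The same count, made on a tree covering the Brauer graph, also proves Duffield's theorems on the components containing the simple modules and the radicals of the indecomposable projective modules.
\end{abstract}

\maketitle

\section{Introduction}

A Brauer graph algebra $A$ is defined by a graph $G$ with a cyclic ordering and a multiplicity at each vertex, and one would like to recover its stable Auslander-Reiten quiver $\sG{A}$ from these data. The vertices of $\sG{A}$ are string and band modules (\cite{WW}, \cite{BR}), and Erdmann and Skowro\'nski \cite{ES} found the possible shapes of its components. The tubes consisting of string modules are called \emph{exceptional}. Duffield related them to the walks around $G$ studied by Green \cite{Green} and Roggenkamp \cite{Rog}. Our main purpose is to give a simpler proof of his theorem.

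\begin{thm}[{\cite[Theorem 1.1]{Duf}}]\label{Tubes}
Let $A$ be a representation-infinite Brauer graph algebra with graph $G$.
\begin{enumerate}[label=(\alph*)]
\item The exceptional tubes of $\sG{A}$ are in bijection with the distinct double-stepped Green walks of $G$.
\item Under this bijection, the rank of a tube equals the length of its walk.
\end{enumerate}
\end{thm}

The difficulty is to decide which almost split sequences of string modules have just one non-projective middle summand. In \cite{Duf} this is done by a case analysis, based on the description of almost split sequences by hooks and cohooks due to Butler and Ringel \cite{BR}. One can instead extract the answer from their list of sequences with indecomposable middle term, but that list rests on the same description.

We do not use that description. In Section~\ref{Count} we attach to each module a multiset of half-edges, its \emph{ends}, which can be computed from the ranks of the arrows. A string module has two ends and a band module has none. The definition of an almost split sequence determines the ends of its middle term, so the number of middle summands is found by dividing by two. This proves Theorem~\ref{Tubes} in Subsection~\ref{TubeSec}. Besides basic Auslander-Reiten theory, the proof needs only the list of indecomposable modules and the general fact that periodic modules lie in tubes.

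The longest arguments in \cite{Duf} concern the simple module $S(x)$ and the radical of the indecomposable projective module $P(x)$ at an edge $x$. They also reduce to our count. On a tree covering $G$, a string module is determined by its two ends, and this gives all the arrows of the stable Auslander-Reiten quiver of the covering. In Subsection~\ref{LocSec} we deduce the next two theorems, in which $A$ and $G$ are as above. Exceptional edges are defined in Subsection~\ref{BGA}.

\begin{thm}[{\cite[Theorem 1.4, Corollary 1.5]{Duf}}]\label{Exc}
If $x$ is an exceptional edge, then $S(x)$ and $\rad P(x)$ lie in exceptional tubes, and these tubes coincide if and only if the two halves of $x$ lie on one double-stepped Green walk. If $x$ is non-exceptional, then neither module lies in an exceptional tube.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{Duf}}]\label{NonExc}
Let $x$ and $y$ be non-exceptional edges, possibly equal. Then $S(x)$ and $\rad P(y)$ share a component of $\sG{A}$ if and only if $A$ is $1$-domestic or $G$ contains a path, not necessarily simple, of non-exceptional edges $x=x_1,\dots,x_n=y$, with $n$ even and with inner vertices $v_1,\dots,v_{n-1}$, such that
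\begin{enumerate}[label=(\roman*)]
\item no $x_i$ is a loop;
\item $v_i$ has multiplicity $1$ if $x_i\neq x_{i+1}$, and multiplicity $2$ if $x_i=x_{i+1}$;
\item no non-exceptional edge other than $x_i$ and $x_{i+1}$ meets $v_i$.
\end{enumerate}
\end{thm}

Duffield also derives formulae for the Euclidean components of domestic algebras from Theorem~\ref{Tubes}. That derivation is already short, and we do not repeat it.

Several of our ingredients have appeared before. The use of functions $\dim\sHom(U,-)$, with $U$ periodic, to study Auslander-Reiten components is a classical method (see \cite{Oku}, \cite{ES}). Stable homomorphisms from the uniserial modules $U_h$ below to string modules were computed by Antipov \cite[Proposition 2.2]{Ant}, who also determined the periodic simple modules; for these attributions we rely on \cite{CLLX}. A count of the endpoints of a string through the ranks of the arrows, which is the idea of Lemma~\ref{Ends}(b), occurs in the work on simple-minded systems in \cite[Section 6]{SMS}. Coverings of Brauer graphs are developed in \cite{GSS} and \cite{LL}. Locating a module by moving endpoints around a graph or a surface is familiar from \cite{BlCh}, \cite[Proposition 4.10]{Duf} and \cite{BC}, and our marked paths resemble the signed walks of \cite{AAC}. What we add is the observation that counting ends replaces the computation of the almost split sequences.

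\section{Preliminaries}

We work over an algebraically closed field $K$. Modules are finite dimensional right modules, and paths are composed from left to right. We write $\Omega$ for the syzygy, $\tau$ for the Auslander-Reiten translate and $\sHom$ for homomorphisms modulo those factoring through a projective module. Summands are indecomposable and are counted with multiplicity.

\subsection{Brauer graph algebras}\label{BGA}
A \emph{Brauer graph} $G$ is a finite connected graph with at least one edge, together with a cyclic ordering of the half-edges at each vertex $v$ and a \emph{multiplicity} $\mult_v\geq1$. Loops and multiple edges are allowed. Let $H$ be the set of half-edges. For $h\in H$, let $v(h)$ be its vertex, $[h]$ its edge, $\bar h$ the other half of $[h]$ and $\sigma h$ its successor at $v(h)$. Put
\[
n_h=\mult_{v(h)}\val(v(h)),\qquad \varphi h=\overline{\sigma h}.
\]
The \emph{Green walk} from $h$ is the sequence $(\varphi^ih)$, and the \emph{double-stepped Green walk} is $(\varphi^{2i}h)$. Walks that differ by a shift are identified, and the \emph{length} of a walk is its least period. Thus the distinct double-stepped Green walks are the orbits of $\varphi^2$ on $H$, and their lengths are the sizes of these orbits.

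Call $h$ \emph{pendant} if deleting $[h]$ disconnects $G$ and the part containing $v(h)$ is a tree with all multiplicities $1$. An edge is \emph{exceptional} if one of its halves is pendant. Equivalently, as in \cite{Duf}, it lies in a subtree that is attached to the rest of $G$ at a single vertex and whose other vertices have multiplicity $1$.

The quiver $Q$ has the edges of $G$ as its vertices and an arrow $\alpha_h\colon[h]\to[\sigma h]$ for each $h\in H$. Let $c_h=\alpha_h\alpha_{\sigma h}\cdots\alpha_{\sigma^{n_h-1}h}$. The \emph{Brauer graph algebra} $A$ is the quotient of $KQ$ by the relations
\begin{equation}\label{Rel}
\alpha_h\alpha_{\varphi h}=0,\qquad c_h=c_{\bar h}\qquad(h\in H).
\end{equation}
The usual presentation omits the redundant loops $\alpha_h$ with $n_h=1$. We keep them, as in \cite{AZ}, so that truncated edges need no separate treatment.

The algebra $A$ is symmetric, so $\tau=\Omega^2$. Write $\varepsilon_x$ for the trivial path at $x$. The initial subpaths of $c_h$ and $c_{\bar h}$ form a basis of $P([h])=\varepsilon_{[h]}A$, where $\varepsilon_{[h]}$ and $c_h=c_{\bar h}$ are each counted once. Hence $\alpha_hA$ has dimension $n_h$, and
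\[
U_h=P([h])/\alpha_hA
\]
is a non-projective uniserial module of dimension $n_{\bar h}$. Left multiplication by $\alpha_h$ induces a surjection $U_{\varphi h}\to\alpha_hA$, and both sides have dimension $n_{\sigma h}=n_h$. This gives the formula of Green and Roggenkamp:
\begin{equation}\label{Syz}
\Omega U_h=\alpha_hA\cong U_{\varphi h}.
\end{equation}

\subsection{Strings, bands and tubes}
A \emph{string} is a reduced walk in $Q$, with $n\geq0$ letters that are arrows or their formal inverses, in which each maximal direct or inverse run is a proper initial subpath of some $c_h$ or the inverse of one. Its \emph{string module} has a copy of $K$ at each of the $n+1$ positions of the walk. Each letter maps one adjacent copy identically onto the other, in the direction of its arrow. A string and its inverse give the same module. Each $U_h$ is a string module.

A \emph{band module} is built in the same way from a cyclic word of $n$ letters whose powers are strings. It has a copy of $K^m$ at each of the $n$ positions, and every letter acts by an isomorphism, one of them by a Jordan block. Since the words are reduced, two occurrences of one arrow never share a source position or a target position. So in both cases the rank of an arrow is the sum of the ranks of its occurrences.

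We use two published results in the proof of Theorem~\ref{Tubes}. The first is the classification of modules over the string algebra $A/\soc A$.

\begin{thm}[\cite{WW}, \cite{BR}]\label{Class}
The non-projective indecomposable $A$-modules are the string modules and the band modules of primitive cyclic words.
\end{thm}

The second is the theorem of Happel, Preiser and Ringel, with finite components excluded by Auslander's theorem \cite[Section VI.1]{ARS}.

\begin{thm}[\cite{HPR}]\label{Periodic}
For a connected representation-infinite self-injective $K$-algebra, every stable Auslander-Reiten component containing a $\tau$-periodic module is a tube $\ZZ A_\infty/\langle\tau^r\rangle$.
\end{thm}

The \emph{mouth} of such a tube is a single $\tau$-orbit, whose size is the \emph{rank} $r$. The almost split sequence ending at a module of the tube has one non-projective middle summand if the module is at the mouth, and two otherwise.

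\section{A Counting Lemma}\label{Count}

\begin{defn}
The multiset of \emph{ends} of a module $M$ is the formal sum
\[
\partial M=\sum_{h\in H}\dim\sHom(U_h,M)\cdot h.
\]
\end{defn}

Note that $\partial$ is additive on direct sums and vanishes on projective modules.

\begin{lem}\label{Ends}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\partial\,\Omega M=\varphi\,\partial M$ for every module $M$.
\item A string module has two ends, and a band module has none.
\item If $0\to\tau M\to E\to M\to0$ is almost split, then
\[
\partial E=\partial M+\varphi^2\partial M-\sum_{h\,:\,U_h\cong M}(h+\varphi h).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) This follows from \eqref{Syz}, as $\Omega$ is an autoequivalence of the stable category.

(b) Let $r_h(M)$ be the rank of $\alpha_h$ on $M$. A homomorphism $U_h\to M$ is given by an element of $M\varepsilon_{[h]}$ killed by $\alpha_h$, so
\begin{equation}\label{HomDim}
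\dim\Hom(U_h,M)=\dim M\varepsilon_{[h]}-r_h(M).
\end{equation}
By \eqref{Syz}, $U_h\cong\alpha_{\varphi^{-1}h}A\subseteq P([\varphi^{-1}h])$. As projective modules are injective, the homomorphism factors through a projective module exactly when it extends to $P([\varphi^{-1}h])$. Therefore
\begin{align}
\sHom(U_h,M)&\cong\{z\in M\varepsilon_{[h]} : z\alpha_h=0\}\,/\,M\alpha_{\varphi^{-1}h},\label{Stable}\\
\dim\sHom(U_h,M)&=\dim M\varepsilon_{[h]}-r_h(M)-r_{\varphi^{-1}h}(M).\label{StableDim}
\end{align}
Summing over $h$, the number of ends is $2\bigl(\dim M-\sum_hr_h(M)\bigr)$. The bracket is $(n+1)-n$ for a string module and $nm-nm$ for a band module.

(c) By the definition of an almost split sequence, $\Hom(U_h,E)\to\Hom(U_h,M)$ is onto unless $U_h\cong M$, in which case its cokernel is $\End(M)/\rad\End(M)=K$. So by \eqref{HomDim}, $r_h(E)-r_h(M\oplus\tau M)$ is $1$ if $U_h\cong M$ and $0$ otherwise. By \eqref{StableDim}, $r_h$ is subtracted once from the coefficient of $h$ and once from that of $\varphi h$. Finally, $\partial\,\tau M=\varphi^2\partial M$ by (a).
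\end{proof}

\section{Components}

From now on $A$ is representation-infinite.

\subsection{Exceptional tubes}\label{TubeSec}

\begin{proof}[Proof of Theorem~\ref{Tubes}]
By Theorem~\ref{Class} and Lemma~\ref{Ends}(a),(b), $\tau$ takes string modules to string modules. Let $0\to\tau M\to E\to M\to0$ be almost split. If $M$ is a band module, then $E$ has no ends by Lemma~\ref{Ends}(c). So no arrow of $\sG{A}$ goes from a string module to a band module. None goes the other way either, since an arrow $X\to Y$ gives an arrow $\tau Y\to X$.

If $M$ is a string module, the non-projective summands of $E$ are therefore string modules, with two ends each. By Lemma~\ref{Ends}(c), their number is
\begin{equation}\label{Middle}
2-\#\{h\in H : U_h\cong M\}.
\end{equation}
Since $\tau U_h\cong U_{\varphi^2h}$ and $H$ is finite, each $U_h$ is $\tau$-periodic. By Theorem~\ref{Periodic} it lies in a tube, which is exceptional by the first paragraph. In an exceptional tube, the number \eqref{Middle} is $1$ at the mouth and $2$ elsewhere. Hence $h\mapsto U_h$ is a bijection from $H$ to the set of modules at the mouths of the exceptional tubes. It carries $\varphi^2$ to $\tau$, so it carries the orbits of $\varphi^2$ bijectively to the mouths and preserves their sizes. This proves (a) and (b).
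\end{proof}

\begin{exam}
Let $G$ consist of a loop $[l]$ and one further edge $[h]$, with cyclic ordering $(l,\bar l,h)$ at their common vertex. Then $\varphi$ has the cycles $(l)$ and $(\bar l,\bar h,h)$. For any multiplicities, there are two exceptional tubes, of ranks $1$ and $3$.
\end{exam}

\subsection{The covering tree}
The rest of the paper is needed only for Theorems~\ref{Exc} and~\ref{NonExc}.

We unfold $G$ into a tree $T$ in which each half-edge $a$ has a label $\pi a\in H$. Start from a vertex with $n_h$ half-edges, labelled $h,\sigma h,\dots,\sigma^{n_h-1}h$ in cyclic order. For each loose half-edge, with label $k$ say, add a vertex with $n_{\bar k}$ half-edges labelled $\bar k,\sigma\bar k,\dots$, and join the first of them to the loose one. Repeat this indefinitely. Then $\pi$ commutes with $\sigma$ and with $a\mapsto\bar a$, and hence with $\varphi$. Every step is forced, so the group $\Pi$ of automorphisms of $T$ preserving labels and cyclic orderings is simply transitive on each fibre of $\pi$. It acts freely on edges, because $\pi\bar a\neq\pi a$.

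Brauer tree algebras are representation-finite, so $G$ has a cycle or two vertices of multiplicity greater than $1$. Going round the cycle, or to and fro between the two vertices, lifts to an infinite path without backtracking. Thus $T$ is infinite.

Colour the vertices of $T$ alternately black and white, and give each half-edge the colour of its vertex. Then $\varphi$ reverses colours. Let the \emph{branch} $T_a$ be the component containing $v(a)$ when the edge $[a]$ is deleted. We think of $a$ as the edge $[a]$ directed towards $v(a)$, so that $a,\varphi a,\varphi^2a,\dots$ is a walk in $T$.

\begin{lem}\label{Walks}
Every $\varphi$-orbit in $T$ is infinite. For a half-edge $a$ of $T$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\bar a=\varphi^ka$ for some $k>0$;
\item $T_a$ is finite;
\item $\pi a$ is pendant.
\end{enumerate}
\end{lem}

\begin{proof}
A closed walk in a tree uses each of its edges in both directions. So if it uses $c$ and $\varphi c$, it also uses $\bar c$ and $\sigma c=\overline{\varphi c}$. A finite orbit would therefore exhaust the half-edges of $T$, which is impossible. In the same way, if (i) holds, the closed walk $a,\dots,\varphi^ka$ uses $\bar c$ and $\sigma c$ whenever it uses $c\neq\bar a$. It then exhausts $T_a$, giving (ii). If (ii) holds, the infinite walk from $a$ must leave $T_a$, and it can do so only along $\bar a$. This gives (i).

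If (iii) holds, then $T_a$ is a copy of the finite tree cut off by $[\pi a]$. We prove that (ii) implies (iii) by induction on the size of $T_a$. Let $c\neq a$ be a half-edge at $v(a)$. Then $T_{\bar c}\subsetneq T_a$, so $\pi\bar c$ is pendant. Also $\pi c\neq\pi a$, since otherwise $T_c\cong T_a$ and these two finite branches would contain every vertex of $T$. So $v(\pi a)$ has multiplicity $1$, and all its other edges cut off trees with multiplicities $1$. Hence $\pi a$ is pendant.
\end{proof}

Give all vertices of $T$ multiplicity $1$. The quiver of $T$ with the relations \eqref{Rel} defines a locally bounded category $B$, and $B/\Pi=A$. Like $A$, it is symmetric: take the linear form that is $1$ on the cycles $c_a$ and $0$ on the other basis paths. So $B$ has almost split sequences, with $\tau=\Omega^2$. Finite dimensional modules have finite support, so Theorem~\ref{Class} holds for $B$. Formula \eqref{Syz} and Lemma~\ref{Ends} hold with the same proofs.

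\begin{prop}\label{Pairs}
Taking ends is a bijection from the isomorphism classes of non-projective indecomposable $B$-modules to the unordered pairs of half-edges of $T$ of opposite colours. If $M(a,b)$ denotes the module with ends $a$ and $b$, then
\[
S([a])=M(a,\bar a),\qquad U_{\varphi a}=M(a,\varphi a),\qquad \Omega M(a,b)=M(\varphi a,\varphi b).
\]
The immediate predecessors of $M(a,b)$ in $\sG{B}$ are $M(\varphi^2a,b)$ and $M(a,\varphi^2b)$, except that the first is omitted if $b=\varphi a$ and the second if $a=\varphi b$.
\end{prop}

\begin{proof}
A maximal direct or inverse run of a string makes less than a full turn around one vertex of $T$. It therefore joins two distinct edges at that vertex, and any two such edges are joined by exactly one run of each direction. Consecutive runs turn around opposite vertices of the edge where they meet. So a string of positive length amounts to a path of edges $x_0,\dots,x_r$ without backtracking, where $r\geq1$ and the edges are marked alternately as peaks (sources) and deeps (sinks). As $T$ is a tree, there are no bands.

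In \eqref{Stable}, the arrow $\alpha_h$ leaves $[h]$ around $v(h)$, and $\alpha_{\varphi^{-1}h}$ arrives at $[h]$ around $v(\bar h)$. The first basis vector of the string thus gives a non-zero class at the outer half of $x_0$ if $x_0$ is a peak, and at the inner half if it is a deep. The same holds at $x_r$, and by Lemma~\ref{Ends}(b) there are no further ends. The two outer vertices are at distance $r+1$, and $x_0,x_r$ have the same mark exactly when $r$ is even. So the two markings of the path give precisely the two ways of choosing halves of $x_0$ and $x_r$ of opposite colours. The remaining pairs $\{a,\bar a\}$ are the ends of the simple modules, again by \eqref{Stable}. This proves the bijection.

The module $U_{\varphi a}\cong\alpha_aB$ is the direct string around $v(a)$ from $[\sigma a]$ to $[a]$, so its ends are $\overline{\sigma a}=\varphi a$ and $a$. (If $\sigma a=a$, it is simple and the ends are the same.) The formula for $\Omega$ is Lemma~\ref{Ends}(a).

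Let $E$ be the middle term of the almost split sequence ending at $M(a,b)$. Orbits are infinite, so at most one of $b=\varphi a$ and $a=\varphi b$ holds. If $b=\varphi a$, then Lemma~\ref{Ends}(c) gives $\partial E=a+\varphi^2b$, as required, and the case $a=\varphi b$ is symmetric. Otherwise $\partial E=a+\varphi^2a+b+\varphi^2b$. Then $E$ has two non-projective summands, and by the colouring each has one end in $\{a,\varphi^2a\}$ and one in $\{b,\varphi^2b\}$. Neither is $M(a,b)$, since an irreducible map is a proper monomorphism or a proper epimorphism. So they are $M(a,\varphi^2b)$ and $M(\varphi^2a,b)$.
\end{proof}

We return to $A$ by Gabriel's covering theorem.

\begin{thm}[{\cite[Section 3]{Gab}}]\label{Cover}
Let $\Pi$ be a group of automorphisms of a locally bounded $K$-category $B$, acting freely on the isomorphism classes of finite dimensional indecomposable modules. Then the push-down functor $F$ is exact, preserves simple and projective modules, and identifies the quotient $\Gamma_B/\Pi$ of the Auslander-Reiten quiver of $B$ with a union of components of $\Gamma_{B/\Pi}$.
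\end{thm}

Our action is free. Indeed, an element fixing $M(a,b)$ either fixes $a$ or exchanges $a$ and $b$. In the second case it fixes the middle edge of the path of odd length from $v(a)$ to $v(b)$. An element fixing $P(x)$ fixes $x$. So in each case it fixes an edge and is trivial. Consequently, for non-projective indecomposable $M$ and $N$, the modules $FM$ and $FN$ share a component of $\sG{A}$ if and only if $M$ shares a component of $\sG{B}$ with a $\Pi$-translate of $N$. Moreover $FU_c=U_{\pi c}$, and if $[a]$ lies over $x$, then
\begin{equation}\label{SandP}
S(x)=FM(a,\bar a),\qquad \rad P(x)=FM(\varphi a,\varphi\bar a).
\end{equation}

\begin{cor}\label{Comp}
Let $a$ and $b$ have opposite colours.
\begin{enumerate}[label=(\alph*)]
\item If $b=\varphi^ka$ with $k>0$, then $FM(a,b)$ lies in the tube of $U_{\varphi\pi a}$.
\item If $a$ and $b$ lie in different $\varphi$-orbits, then the component of $M(a,b)$ consists of the modules $M(\varphi^{2i}a,\varphi^{2j}b)$ with $i,j\in\ZZ$, and $FM(a,b)$ lies in no exceptional tube.
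\end{enumerate}
\end{cor}

\begin{proof}
(a) Here $k$ is odd, and Proposition~\ref{Pairs} gives arrows
\[
M(a,\varphi^ka)\to M(a,\varphi^{k-2}a)\to\dots\to M(a,\varphi a)=U_{\varphi a}.
\]

(b) By Proposition~\ref{Pairs}, the given set is connected and closed under predecessors and $\tau^{\pm1}$, so it is a component. It contains no $U_c$, whereas every exceptional tube contains some $FU_c$ by the proof of Theorem~\ref{Tubes}.
\end{proof}

\subsection{Simple modules and radicals of projectives}\label{LocSec}

\begin{proof}[Proof of Theorem~\ref{Exc}]
Let $x=[h]$ and $\pi a=h$. If $x$ is non-exceptional, then $a$ and $\bar a$ lie in different orbits by Lemma~\ref{Walks}, and we apply Corollary~\ref{Comp}(b) to \eqref{SandP}. Otherwise we may assume that $h$ is pendant, so that $\bar a=\varphi^ka$ with $k>0$ odd. By Corollary~\ref{Comp}(a), $S(x)$ lies in the tube of $U_{\varphi h}$ and $\rad P(x)$ in that of $U_{\varphi^2h}$. These tubes correspond to the $\varphi^2$-orbits of $\bar h=\varphi^kh$ and of $h$, respectively.
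\end{proof}

The term $1$-domestic enters the last proof only through the following result.

\begin{thm}[\cite{BS}]\label{Dom}
The algebra $A$ is $1$-domestic if and only if either $G$ has a unique cycle, of odd length, and all multiplicities are $1$, or $G$ is a tree with two vertices of multiplicity $2$ and all other multiplicities are $1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{NonExc}]
Let $G^\circ$ be the subgraph formed by the non-exceptional edges, with valency function $\val^\circ$, and let $T^\circ$ be its preimage in $T$. By Lemma~\ref{Walks}, $T^\circ$ is formed by the edges with two infinite branches. So $T^\circ$ is a tree without leaves, and the rest of $T$ consists of finite branches. In particular $G^\circ$ is connected, and $G$ arises from it by attaching trees whose new vertices have multiplicity $1$. We claim that $S(x)$ and $\rad P(y)$ share a component if and only if
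\begin{itemize}
\item[$(\ast)$] some lifts of $x$ and $y$ are the first and last edges of a simple path $p$ of even length in $T^\circ$ whose inner vertices have valency $2$ in $T^\circ$.
\end{itemize}

By Lemma~\ref{Walks}, a Green walk that enters a finite branch returns along the same edge, and it then takes the next edge in the cyclic ordering. With these excursions omitted, the $\varphi$-orbit of a half-edge $a$ of $T^\circ$ becomes the two-sided Green walk $L_a$ of $T^\circ$ through $a$. As $T^\circ$ has no leaves, $L_a$ never backtracks, so it is a directed line. By \eqref{SandP} and Corollary~\ref{Comp}(b), the two modules share a component exactly when there are half-edges $a$ over $x$ and $b$ over $y$ such that
\begin{equation}\label{Lines}
b\in L_a,\qquad \bar b\in L_{\bar a},\qquad a\text{ and }b\text{ have opposite colours.}
\end{equation}
Assume \eqref{Lines}, and let $p$ be the simple path with first edge $[a]$ and last edge $[b]$. Since $a$ and $b$ point the same way along $L_a$ and have opposite colours, $p$ has even length. The lines $L_a$ and $L_{\bar a}$ traverse $p$ in opposite directions. So at an inner vertex, each of the two edges of $p$ is the successor of the other in $T^\circ$, and the valency is $2$. Conversely, given $p$ as in $(\ast)$, direct its first and last edges along $p$ to obtain $a$ and $b$. Then $L_a$ and $L_{\bar b}$ are forced to follow $p$, and \eqref{Lines} holds. This proves the claim.

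It remains to express $(\ast)$ in $G$. A vertex over $v$ has valency $\mult_v\val^\circ(v)$ in $T^\circ$. This equals $2$ exactly when $(\mult_v,\val^\circ(v))$ is $(1,2)$ or $(2,1)$. The two half-edges of $T^\circ$ at that vertex have different labels in the first case and the same label in the second. Hence a path satisfying (i)--(iii) lifts to a path as in $(\ast)$, and the image of a path as in $(\ast)$ satisfies (i)--(iii) unless it contains a loop. The vertex of such a loop is an inner vertex of the path, so it has multiplicity $1$ and meets no other edge of $G^\circ$. Then $G^\circ$ is this loop, and $A$ is $1$-domestic by Theorem~\ref{Dom}.

Finally, let $A$ be $1$-domestic. By Theorem~\ref{Dom}, $G^\circ$ is the odd cycle or the path joining the two vertices of multiplicity $2$, and $T^\circ$ is a line. Number its edges consecutively by $\ZZ$. Going once round the cycle, or reflecting in a lift of a vertex of multiplicity $2$, takes a lift of $y$ to a lift of $y$ of the other parity. One of these two lifts is joined to a given lift of $x$ by a path of even length, so $(\ast)$ holds.
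\end{proof}

\end{document}
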